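\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\title{Sullivan's Conjecture for Multipartite Tournaments\\ and Nearly Regular Oriented Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sullivan conjectured in 2006 that every oriented graph has a vertex with at least as many second out-neighbours as in-neighbours. We prove the conjecture for all multipartite tournaments, a case left open by Ai, Gerke, Gutin, Wang, Yeo and Zhou. It follows that the conjecture holds for all orientations of paw-free graphs. The same authors proved it for oriented split graphs in which the out-degrees of the tournament part differ by at most $1$. We allow these out-degrees to differ by up to $n^{1/7}/52$, where $n$ is the order of the tournament. We also show that any exponent above $1/2$ would give the conjecture for all oriented split graphs. That case remains open, and we prove it up to a factor of $2$.
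\end{abstract}

\section{Introduction}

An {\em oriented graph} is a finite nonempty digraph without loops, parallel arcs or cycles of length two. For a vertex $u$, we write $N^+(u)$ and $N^-(u)$ for its sets of out-neighbours and in-neighbours, and $N^{++}(u)$ for the set of vertices at distance exactly two from $u$. The sizes of these sets are $d^+(u)$, $d^-(u)$ and $d^{++}(u)$.

Seymour conjectured that every oriented graph has a vertex $u$ with $d^{++}(u)\ge d^+(u)$. This was recently proved by OpenAI \cite{OAI}, and Bourneuf, Charbit, Coulomb and Thomass\'e \cite{BCCT} then gave a shorter proof. The following companion statement is due to Sullivan \cite{Sullivan}.

\begin{conjecture}\label{SLC}
In every oriented graph some vertex $u$ satisfies $d^{++}(u)\ge d^-(u)$.
\end{conjecture}

Such a vertex is a {\em Sullivan vertex}. The theorem of \cite{OAI} gives one in every Eulerian oriented graph, but to our knowledge Conjecture \ref{SLC} is open in general. It is known for bipartite tournaments \cite{LS1}, quasi-transitive oriented graphs \cite{LS2} and local tournaments \cite{LL}. Orientations of random graphs are treated in \cite{EGGK}.

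The work closest to ours is that of Ai, Gerke, Gutin, Wang, Yeo and Zhou \cite{AGGWYZ}. They proved Conjecture \ref{SLC} for oriented graphs with fewer transitive triangles than arcs, and hence for orientations of planar graphs and of triangle-free graphs. They also proved it for an oriented split graph in each of three cases: the split graph is complete, its independent set is a single vertex, or its tournament is regular or almost regular. They left open the conjecture for multipartite tournaments and for general oriented split graphs. We settle the first problem.

\begin{thm}\label{thm:multi}
Every multipartite tournament has a Sullivan vertex.
\end{thm}

This contains the known results on tournaments, bipartite tournaments and complete oriented split graphs, and it covers tournaments missing a matching.

An oriented split graph need not be a multipartite tournament, so the second problem needs separate arguments. The {\em spread} of a tournament is its maximum out-degree minus its minimum out-degree. Regular tournaments have spread $0$ and almost regular tournaments have spread $1$. We allow the spread to grow polynomially.

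\begin{thm}\label{thm:split}
Let $D$ be an oriented split graph whose tournament has $n$ vertices and spread $\Delta$, and whose independent set has $m$ vertices. Then $D$ has a Sullivan vertex in each of the following cases:
\begin{description}
\item[(a)] $2\Delta m<n$;
\item[(b)] $10^{12}\Delta^7\le n$, with $m$ arbitrary.
\end{description}
\end{thm}

Part (b) applies whenever $\Delta\le n^{1/7}/52$. We have not optimised the constant, and for $\Delta=1$ we recover the result of \cite{AGGWYZ} only when $n$ is large. As in \cite{AGGWYZ}, the proof sums the inequalities $d^-(y)>d^{++}(y)$ over the tournament. The main new ingredient is the choice of weights in this sum.

Section \ref{sec:term} fixes the remaining notation. Section \ref{sec:multi} contains the proof of Theorem \ref{thm:multi} and its consequence for paw-free graphs. In Section \ref{sec:split} we prove Theorem \ref{thm:split} and show that every oriented split graph has a vertex $u$ with $d^{++}(u)\ge d^-(u)/2$. Section \ref{sec:disc} describes what remains open.

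\section{Additional Terminology and Notation}\label{sec:term}

Let $D=(V,A)$ be an oriented graph and let $S\subseteq V$. We write $D[S]$ for the subgraph induced by $S$, and $N^{--}(u)$ for the set of vertices $v$ with $u\in N^{++}(v)$. A subscript $S$ means intersection with $S$; for example, $N^+_S(u)=N^+(u)\cap S$ and $d^{++}_S(u)=|N^{++}(u)\cap S|$. Distances are still measured in $D$. We write $u\to v$, and say that $u$ {\em dominates} $v$, if $uv\in A$. For sets, $S\to S'$ means that $u\to v$ for all $u\in S$ and $v\in S'$.

A {\em multipartite tournament} is an orientation of a complete multipartite graph. We allow a single part, in which case there are no arcs and every vertex is a Sullivan vertex. An {\em oriented split graph} $D=(X,Y,A)$ has vertex set partitioned into an independent set $X$ and a set $Y$ that induces a tournament. It is {\em complete} if every vertex of $X$ is adjacent to every vertex of $Y$.

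In a tournament, $u$ {\em covers} $v$ if $u\to v$ and $N^+(v)\subseteq N^+(u)$. Equivalently, there is no path of length at most two from $v$ to $u$. Covering is a strict partial order. The vertices covered by no other vertex are the {\em 2-kings}, and every vertex of maximum out-degree is one of them.

\section{Multipartite Tournaments and Paw-Free Graphs}\label{sec:multi}

We argue by induction, using the following observation.

\begin{lemma}\label{lem:restrict}
Let $D=(V,A)$ be an oriented graph and let $u\in S\subseteq V$. If $u$ is a Sullivan vertex of $D[S]$ but not of $D$, then $d^-_{V\setminus S}(u)>d^{++}_{V\setminus S}(u)$.
\end{lemma}
\begin{proof}
A vertex at distance two from $u$ in $D[S]$ is also at distance two from $u$ in $D$. Hence $d^{++}_S(u)\ge d^-_S(u)$. Subtract this from $d^{++}(u)<d^-(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $D=(V,A)$ be a counterexample of minimum order. It has at least two parts. Choose a part $U$ and a vertex $x\notin U$ so that $d^-_U(x)$ is minimum over all such pairs. Put
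\[
B=N^-_U(x),\qquad S=\{y\in V\setminus U:\ N^-_U(y)=B\},\qquad R=V\setminus(S\cup U).
\]
Then $B\to S\to U\setminus B$. Since $x\in S$ and $S\ne V$, the multipartite tournament $D[S]$ has a Sullivan vertex $u$. Let $W$ be the part of $D$ that contains $u$, so $W\ne U$.

Let $y\in R$. We have $N^-_U(y)\ne B$, and $d^-_U(y)\ge |B|$ by the choice of $U$ and $x$. So $y$ has an in-neighbour in $U\setminus B$. As $u\to U\setminus B$, we obtain $R\subseteq N^+(u)\cup N^{++}(u)$. In particular, the disjoint sets $N^-_R(u)$ and $W\cap R=W\setminus S$ both lie in $N^{++}(u)$. Lemma \ref{lem:restrict} now gives
\[
|B|+d^-_R(u)=d^-_{V\setminus S}(u)>d^{++}_{V\setminus S}(u)\ge d^-_R(u)+|W\setminus S|.
\]
Thus $|B|>|W\setminus S|$, and we may pick $b\in B$. Since $b\to S$, every in-neighbour of $b$ in $W$ lies in $W\setminus S$. Therefore $b\notin W$ and $d^-_W(b)<|B|$, which contradicts the choice of $U$ and $x$.
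\end{proof}

The {\em paw} is a triangle with a pendant edge, and a graph is {\em paw-free} if it has no induced paw. The next result extends the triangle-free case of \cite{AGGWYZ}.

\begin{cor}
Every orientation of a paw-free graph has a Sullivan vertex.
\end{cor}
\begin{proof}
A Sullivan vertex of a component is a Sullivan vertex of the whole graph, so we may assume that the underlying graph is connected. By Olariu's theorem \cite{Olariu}, a connected paw-free graph is triangle-free or complete multipartite. The first case is proved in \cite{AGGWYZ}, and the second is Theorem \ref{thm:multi}.
\end{proof}

\section{Oriented Split Graphs}\label{sec:split}

\subsection{Two Lemmas on Tournaments}

In this subsection $T$ is a tournament of spread $\Delta$ with vertex set $Y$. Note that all its in-degrees and out-degrees are within $\Delta$ of $(|Y|-1)/2$. The first lemma plays the role of the arc counts in \cite[Section 4]{AGGWYZ}.

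\begin{lemma}\label{lem:score}
Let $P,Q\subseteq Y$ be nonempty sets with $P\to Q$. For $t\in Y$, put $\alpha(t)=d^-_Q(t)/|Q|$ and $\beta(t)=d^+_P(t)/|P|$. Let
\[
C(P,Q)=\{t\in Y:\ \alpha(t)>0 \mbox{ and } \beta(t)>0\},
\]
and let $z$ be the number of vertices $t\notin P\cup Q$ with $\alpha(t)=\beta(t)=0$. Let $\lambda$ be the average out-degree on $P$ minus the average out-degree on $Q$, so that $\lambda\le\Delta$. Then
\[
|C(P,Q)|\ \ge \sum_{t\in C(P,Q)}\min\{\alpha(t),\beta(t)\}\ \ge\ \frac{|P|+|Q|}{2}+z-\lambda .
\]
\end{lemma}
\begin{proof}
The set $C(P,Q)$ is disjoint from $P\cup Q$. With sums taken over $t\notin P\cup Q$, the average out-degrees on $P$ and on $Q$ are
\[
\frac{|P|-1}{2}+|Q|+\sum_t(1-\beta(t))\qquad\mbox{and}\qquad \frac{|Q|-1}{2}+\sum_t\alpha(t).
\]
Hence $\sum_t(\alpha(t)+\beta(t)-1)=(|P|+|Q|)/2-\lambda$. The term of a vertex $t\in C(P,Q)$ is at most $\min\{\alpha(t),\beta(t)\}$. All other terms are non-positive, and $z$ of them equal $-1$.
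\end{proof}

For each $y\in Y$, fix a 2-king $y^*$ that equals or covers $y$.

\begin{lemma}\label{lem:cover}
Let $y\in Y$.
\begin{description}
\item[(i)] $N^+(y)\subseteq N^+(y^*)$ and $|N^+(y^*)\setminus N^+(y)|\le\Delta$.
\item[(ii)] If $u\to y^*$, then $u\to y$.
\item[(iii)] The vertex $y$ covers at most $\max\{2\Delta-1,0\}$ vertices, and is covered by at most that many.
\end{description}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), we have $u\ne y$ because $y^*$ equals or dominates $y$, and $y\to u$ would give $y^*\to u$. For (iii), let $S$ be the set of vertices covered by $y$. If $S\ne\emptyset$, then $C(\{y\},S)=\emptyset$, and Lemma \ref{lem:score} gives $|S|+1\le2\Delta$. The set of vertices that cover $y$ is treated in the same way.
\end{proof}

\subsection{Oriented Split Graphs with a Small Independent Set}\label{sub:setup}

For the rest of this section, suppose that $D=(X,Y,A)$ is an oriented split graph with no Sullivan vertex. Let $n=|Y|$ and $m=|X|$, and let $\Delta$ be the spread of $T=D[Y]$. Covering, 2-kings, the map $y\mapsto y^*$ and the sets $C(P,Q)$ all refer to $T$. For $x\in X$ define the following subsets of $Y$:
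\begin{align*}
P_x&=N^-(x)\setminus N^{++}(x), & Q_x&=N^+(x)\setminus N^{--}(x),\\
K'_x&=N^{++}_Y(x)\setminus N^-(x), & K_x&=N^{--}_Y(x)\setminus N^+(x),
\end{align*}
and $O_x=Y\setminus(N^-(x)\cup N^+(x)\cup K_x)$. Since $T$ is a tournament,
\begin{equation}\label{eq:dom}
P_x\to N^+(x)\qquad\mbox{and}\qquad N^-(x)\to Q_x\cup O_x .
\end{equation}
Cancelling the vertices common to $N^-(x)$ and $N^{++}(x)$, we get
\begin{equation}\label{eq:rowx}
d^-(x)-d^{++}(x)=|P_x|-|K'_x|-d^{++}_X(x)>0 .
\end{equation}
In particular, $P_x\ne\emptyset$. Let $C_x$ be the set of vertices of $Y$ with an in-neighbour in $Q_x$ and an out-neighbour in $P_x$. Thus $C_x=C(P_x,Q_x)$ when $Q_x\neq\emptyset$. By \eqref{eq:dom}, no vertex of $C_x$ is adjacent to $x$. Hence
\begin{equation}\label{eq:core}
C_x\subseteq K_x\cap K'_x\qquad\mbox{and}\qquad |C_x|<|P_x|.
\end{equation}

For $y\in Y$, let $q(y)$ and $k(y)$ be the numbers of $x\in X$ with $y\in Q_x$ and with $y\in K_x$, respectively. Let $c(y)=|N^-_Y(y)\setminus N^{++}(y)|$. The same cancellation gives
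\begin{equation}\label{eq:rowy0}
d^-(y)-d^{++}(y)=c(y)+q(y)-k(y)>0 .
\end{equation}
Every vertex counted by $c(y)$ covers $y$. So Lemma \ref{lem:cover}(iii) yields
\begin{equation}\label{eq:rowy}
k(y)\le q(y)+2\Delta \ \mbox{ for all } y\in Y,\qquad k(y)\le q(y)-1 \ \mbox{ if $y$ is a 2-king}.
\end{equation}

These facts already give an approximate result for all oriented split graphs.

\begin{prop}\label{prop:half}
Every oriented split graph has a vertex $u$ with $d^{++}(u)\ge d^-(u)/2$.
\end{prop}
\begin{proof}
We may assume that there is no Sullivan vertex. Let $y$ have maximum out-degree in $T$. By \eqref{eq:rowy}, $y\in Q_x$ for some $x\in X$. Apply Lemma \ref{lem:score} to $P_x$ and $\{y\}$, for which $\lambda\le0$. With \eqref{eq:core} it gives $|K'_x|\ge|C_x|>|P_x|/2$. Hence $d^{++}(x)\ge|N^-(x)\setminus P_x|+|K'_x|>d^-(x)/2$.
\end{proof}

Suppose that $Q_x=\emptyset$ for some $x\in X$. Then every vertex that has $x$ as an in-neighbour also has $x$ as a second out-neighbour. So deleting $x$ creates no Sullivan vertex, and it preserves the hypotheses of Theorem \ref{thm:split}. From now on we therefore assume that $Q_x\ne\emptyset$ for all $x\in X$.

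\begin{lemma}\label{lem:excess}
For $x\in X$, let $e_x=|K_x|-|Q_x|+2\Delta$. Then
\[
e_x>d^{++}_X(x)+|O_x|,\qquad |K_x|<e_x+|P_x|,\qquad \sum_{x\in X}e_x\le2\Delta(n+m).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:score} to $P_x$ and $Q_x$. By \eqref{eq:dom}, every $t\in O_x$ has $\beta(t)=0$. Let $o$ be the number of $t\in O_x$ with $\alpha(t)>0$. These vertices lie in $K'_x\setminus C_x$, and $z\ge|O_x|-o$. By \eqref{eq:rowx}, $|P_x|>|C_x|+o+d^{++}_X(x)$. Therefore
\[
2|C_x|\ \ge\ |P_x|+|Q_x|+2z-2\Delta\ >\ |C_x|+d^{++}_X(x)+|O_x|+|Q_x|-2\Delta .
\]
As $C_x\subseteq K_x$, this proves the first inequality. The left-hand inequality of the display and \eqref{eq:core} give $|Q_x|<|P_x|+2\Delta$, which is equivalent to the second. Finally, $\sum_x(|K_x|-|Q_x|)=\sum_y(k(y)-q(y))\le2\Delta n$ by \eqref{eq:rowy}.
\end{proof}

The inequalities \eqref{eq:rowy} are strongest at 2-kings, so we move the weight of each $y\in Y$ to $y^*$. Put
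\[
Q^*_x=\{y\in Y:\ y^*\in Q_x\},\qquad K^*_x=\{y\in Y:\ y^*\in K_x\}.
\]
For every function $\psi:Y\to[0,1]$, \eqref{eq:rowy} gives
\begin{equation}\label{eq:master}
\sum_{x\in X}\Big(\sum_{y\in Q^*_x}\psi(y)-\sum_{y\in K^*_x}\psi(y)\Big)=\sum_{y\in Y}\psi(y)\big(q(y^*)-k(y^*)\big)\ \ge\ \sum_{y\in Y}\psi(y).
\end{equation}

\begin{lemma}\label{lem:gain}
For $x\in X$, let $G_x=\sum_{t\in K^*_x}d^+_{P_x}(t)/|P_x|$. Then
\[
|Q^*_x|\le G_x+2\Delta\le|K^*_x|+2\Delta\qquad\mbox{and}\qquad |Q^*_x|\le|P_x|+2\Delta .
\]
\end{lemma}
\begin{proof}
Clearly $0\le G_x\le|K^*_x|$, so we may assume that $|Q^*_x|>2\Delta$. By Lemma \ref{lem:cover}(ii), $P_x\to Q^*_x$. We apply Lemma \ref{lem:score} to these two sets. By Lemma \ref{lem:cover}(i), the set $C=C(P_x,Q^*_x)$ is contained in $C_x$, so $|C|<|P_x|$. Together with $2|C|\ge|P_x|+|Q^*_x|-2\Delta$, this gives the last inequality of the lemma.

Let $t\in C\setminus K^*_x$. Like $t$, the vertex $t^*$ has an out-neighbour in $P_x$, so $t^*\notin Q_x$. Also $t^*\notin C_x$, since $t^*\notin K_x$. It follows that $t^*\to Q_x$, and then $t^*\to Q^*_x$ by Lemma \ref{lem:cover}(ii). So the in-neighbours of $t$ in $Q^*_x$ lie in $N^+_Y(t^*)\setminus N^+_Y(t)$. By Lemma \ref{lem:cover}(i), $\alpha(t)\le\Delta/|Q^*_x|\le1/2$.

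Let $b=|C\setminus K^*_x|$ and $G=\sum_{t\in C\cap K^*_x}\beta(t)$. Then $G\le G_x$ and $G+b\le|C|<|P_x|$. Lemma \ref{lem:score} gives
\[
G+\frac b2\ \ge\ \frac{|P_x|+|Q^*_x|}{2}-\Delta\ >\ \frac{G+b+|Q^*_x|}{2}-\Delta ,
\]
and so $|Q^*_x|<G+2\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}(a)]
Take $\psi\equiv1$ in \eqref{eq:master}. By Lemma \ref{lem:gain}, a graph with no Sullivan vertex satisfies $n\le2\Delta m$.
\end{proof}

\subsection{Oriented Split Graphs with a Nearly Regular Tournament}

When $X$ is large, Lemma \ref{lem:excess} shows that few pairs of its vertices are at distance two. This forces most vertices of $X$ to receive their arcs from one side of $Y$ and to send their arcs to the other. We use this partition to choose a better function $\psi$ in \eqref{eq:master}.

\begin{proof}[Proof of Theorem \ref{thm:split}(b)]
We keep the assumptions and notation of Subsection \ref{sub:setup}, and suppose that $n\ge10^{12}\Delta^7$. By part (a), $\Delta\ge1$ and $m\ge n/(2\Delta)>10^{11}\Delta^6$. Lemma \ref{lem:excess} then gives
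\begin{equation}\label{eq:sume}
\sum_{x\in X}e_x\le6\Delta^2m .
\end{equation}
Put
\[
g=10\Delta^2,\qquad h=16000\Delta^4,\qquad d=200\Delta^{3/2}\sqrt n .
\]
Our bound on $n$ implies $2\cdot10^8\Delta^5\le d\le n/(5000\Delta^2)$.

Define
\[
H=\{y\in Y:\ d^+_X(y)\ge m/10\},\qquad J=\{y\in Y:\ d^-_X(y)\ge m/10\},
\]
and let $M=Y\setminus(H\cup J)$. Call $x\in X$ {\em tame} if $d^{++}_X(x)<m/10$ and $d^{--}_X(x)<m/10$. A tame vertex $x$ has no out-neighbour in $H$ and no in-neighbour in $J$. Thus
\begin{equation}\label{eq:tame}
N^+(x)\cap H=\emptyset\qquad\mbox{and}\qquad N^-(x)\subseteq H\cup M .
\end{equation}
For tame $x$, let $a_x$ be the number of vertices of $H$ that have an in-neighbour in $Q_x$. Note that $d^+_H(y)\le a_x$ for all $y\in Q_x$.

\begin{claim}\label{cl:basic}
At most $120\Delta^2$ vertices of $X$ are not tame, and $|M|\le g$. Every tame $x$ has $a_x<|P_x|$, and
\[
\sum_{x\ {\rm tame}}a_x\ \le\ 122\Delta^2n+6\Delta^2m\ \le\ 250\Delta^3m .
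\]
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:basic}.}
By Lemma \ref{lem:excess} and \eqref{eq:sume}, we have $\sum_xd^{--}_X(x)=\sum_xd^{++}_X(x)\le6\Delta^2m$. This gives the first assertion.

A vertex $y\in M$ is adjacent to fewer than $m/5$ vertices of $X$, and $k(y)\le q(y)+2\Delta<m/5$ by \eqref{eq:rowy}. So $y\in O_x$ for at least $3m/5$ vertices $x$. Since $\sum_x|O_x|\le6\Delta^2m$, we get $|M|\le10\Delta^2$.

By \eqref{eq:dom} and \eqref{eq:tame}, no vertex counted by $a_x$ is adjacent to $x$. Such a vertex therefore lies both in $K'_x$ and in $K_x\cup O_x$. The first containment and \eqref{eq:rowx} give $a_x<|P_x|$. If $y\in H$, then only non-tame vertices contribute to $q(y)$, so $k(y)\le120\Delta^2+2\Delta\le122\Delta^2$. The second containment now gives
\[
\sum_{x\ {\rm tame}}a_x\le\sum_{y\in H}k(y)+\sum_{x\in X}|O_x|\le122\Delta^2n+6\Delta^2m .
\]
The last bound follows from $n\le2\Delta m$. This proves Claim \ref{cl:basic}.

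\begin{claim}\label{cl:small}
Some tame vertex $x_0$ has $|K_{x_0}|\le2d$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:small}.}
Call $t\in Y$ {\em deep} if $d^+_H(t)\ge d/5$. If a deep vertex $t$ lies in $Q_x$ with $x$ tame, then $a_x\ge d/5$. So Claim \ref{cl:basic} and \eqref{eq:rowy} show that every deep $t$ satisfies
\[
k(t)\le1250\Delta^3m/d+122\Delta^2 .
\]

Let $x$ be tame with $|P_x|>d$. Lemma \ref{lem:score}, applied to $P_x$ and $Q_x$, gives $\sum_{t\in C_x}\beta(t)\ge|P_x|/2-\Delta$. Since $|C_x|<|P_x|$, the terms smaller than $1/4$ contribute at most $|P_x|/4$. So at least $|P_x|/4-\Delta\ge d/5$ vertices $t\in C_x$ have $d^+_{P_x}(t)\ge|P_x|/4$. By \eqref{eq:tame}, each of them has $d^+_H(t)\ge|P_x|/4-g\ge d/5$. Thus $K_x$ contains at least $d/5$ deep vertices.

By double counting, the number of tame $x$ with $|P_x|>d$ is at most
\[
\frac{5n}{d}\Big(\frac{1250\Delta^3m}{d}+122\Delta^2\Big)\le\frac{5m}{32}+\frac{1220\Delta^3m}{d}<\frac m4 .
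\]
Fewer than $m/4$ vertices of $X$ are not tame, and by \eqref{eq:sume} at most $m/4$ have $e_x>24\Delta^2$. Hence some tame $x_0$ has $|P_{x_0}|\le d$ and $e_{x_0}\le24\Delta^2$. Lemma \ref{lem:excess} gives $|K_{x_0}|\le d+24\Delta^2\le2d$. This proves Claim \ref{cl:small}.

\begin{claim}\label{cl:Z}
We have $m<10n$, and the set $Z=\{y\in Y:\ d^+_H(y)<h\}$ has at most $7d$ vertices.
\end{claim}

\noindent{\bf Proof of Claim \ref{cl:Z}.}
Choose $y_0\in P_{x_0}$ and put $U=N^-_Y(y_0)$. Then $|U|\ge(n-1)/2-\Delta\ge2n/5$. By \eqref{eq:dom}, $U\subseteq N^-(x_0)\cup K_{x_0}$. So \eqref{eq:tame} and Claims \ref{cl:basic} and \ref{cl:small} give $|U\setminus H|\le g+2d\le3d$. In particular,
\begin{equation}\label{eq:H}
|H|\ge(n-1)/2-\Delta-3d .
\end{equation}

If $y\in U$, then $y^*\in U$. By Lemma \ref{lem:cover}(iii), each 2-king equals $y^*$ for at most $2\Delta$ vertices $y$. Hence $U$ contains at least $n/(5\Delta)>3d$ 2-kings, and one of them, say $y_1$, lies in $H$. By \eqref{eq:rowy}, $y_1\in Q_x$ for some $x\in X$. Then \eqref{eq:rowx} gives
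\[
m/10\le d^+_X(y_1)\le d^{++}_X(x)<|P_x|\le n .
\]

Every vertex of $Z\cap H$ has fewer than $h$ out-neighbours in $Z\cap H$, so $|Z\cap H|\le2h+1$. If $Z\setminus H$ is nonempty, then one of its vertices has at least $(|Z\setminus H|-1)/2$ in-neighbours in $Z\setminus H$. This vertex also has more than $|H|-h$ in-neighbours in $H$, while its in-degree in $T$ is at most $(n-1)/2+\Delta$. By \eqref{eq:H}, $|Z\setminus H|\le6d+2h+4\Delta+1$. Altogether $|Z|\le6d+4h+4\Delta+2\le7d$. This proves Claim \ref{cl:Z}.

\medskip

We now choose the weights. Put
\[
\varphi(s)=\min\{1,s/h\}\quad(s\ge0),\qquad \psi(y)=\varphi\big(d^+_H(y^*)+g\big).
\]
Since $d^+_H(y^*)\ge d^+_H(y)$, we have $\psi(y)=1$ for all $y\notin Z$. Let
\[
\gamma_x=\sum_{y\in Q^*_x}\psi(y)-\sum_{y\in K^*_x}\psi(y).
\]
By \eqref{eq:master} and Claim \ref{cl:Z},
\begin{equation}\label{eq:lower}
\sum_{x\in X}\gamma_x\ge n-7d>0.99n .
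\end{equation}

For every $x$, Lemma \ref{lem:gain} gives $\gamma_x\le|Q^*_x|-|K^*_x|+|Z|\le8d$. So the non-tame vertices contribute at most $120\Delta^2\cdot8d<0.2n$ to the sum in \eqref{eq:lower}.

Now let $x$ be tame, and write $a=a_x$ and $p=|P_x|$. Every $y\in Q^*_x$ has $\psi(y)\le\varphi(a+g)$. By \eqref{eq:tame}, every $t\in Y$ has $d^+_H(t^*)+g\ge d^+_{P_x}(t)$. Since $\varphi$ is non-decreasing and concave with $\varphi(0)=0$, it follows that $\psi(t)\ge\varphi(p)\,d^+_{P_x}(t)/p$. Therefore
\[
\gamma_x\le|Q^*_x|\,\varphi(a+g)-G_x\,\varphi(p).
\]
If $p\ge a+g$, then Lemma \ref{lem:gain} gives
\[
\gamma_x\le(|Q^*_x|-G_x)\,\varphi(a+g)\le2\Delta(a+g)/h .
\]
Otherwise $a<p<a+g$ by Claim \ref{cl:basic}, and both bounds of Lemma \ref{lem:gain} give
\[
\gamma_x\le|Q^*_x|\big(\varphi(a+g)-\varphi(p)\big)+(|Q^*_x|-G_x)\,\varphi(p)\le\frac{(p+2\Delta)g+2\Delta p}{h}.
\]
As $2\Delta\le g$, in both cases $\gamma_x\le2g(a_x+2g)/h$. Using Claim \ref{cl:basic} and $m<10n$, we obtain
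\[
\sum_{x\ {\rm tame}}\gamma_x\le\frac{20\Delta^2\,(182\Delta^2n+200\Delta^2n)}{16000\Delta^4}<0.48n .
\]
Hence $\sum_{x\in X}\gamma_x<0.68n$, contradicting \eqref{eq:lower}.
\end{proof}

\section{Discussion}\label{sec:disc}

We have not proved Conjecture \ref{SLC} in general, nor for all oriented split graphs. We do not expect the exponent $1/7$ in Theorem \ref{thm:split}(b) to be the limit of the method. However, raising it above $1/2$ would settle the whole split case, as the next result shows. Its proof is in the appendix.

\begin{prop}\label{prop:barrier}
Suppose that some oriented split graph has no Sullivan vertex. Then there are such graphs whose tournaments have arbitrarily large order $n$ and spread $O(\sqrt n)$.
\end{prop}

One natural approach to the split case is through matchings. Suppose that for some $y\in Y$ there is a matching of arcs from $N^+_Y(y)$ to $N^-_Y(y)$ that meets every vertex of $N^-_Y(y)$. Then $D$ has a Sullivan vertex. Indeed, $y$ is a 2-king, so otherwise \eqref{eq:rowy} would give $y\in Q_x$ for some $x$. The partners of the vertices of $P_x$ would then lie in $C_x$, contrary to \eqref{eq:core}.

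Such a vertex $y$ is a strong Seymour vertex, in the sense of Bai, Li and Park \cite{BLP}, of the tournament obtained from $T$ by reversing all arcs. An example of Dzitsoev, presented in \cite{BLP}, shows that a tournament need not have one. So this approach alone cannot handle all oriented split graphs.

Finally, we do not know whether there is a constant $c>0$ such that every oriented graph has a vertex $u$ with $d^{++}(u)\ge c\,d^-(u)$. Proposition \ref{prop:half} gives $c=1/2$ for oriented split graphs.

\appendix

\section{Proof of Proposition \ref{prop:barrier}}

Let $D=(X,Y,A)$ have no Sullivan vertex, and use the notation of Subsection \ref{sub:setup}. Then $X\ne\emptyset$, because a 2-king of a tournament is a Sullivan vertex. Choose odd integers $r\ge3$ and $s$ with $r|X|<s\le r|X|+2$.

Replace each $y\in Y$ by a regular tournament on $s$ vertices, each of which inherits the arcs of $y$. Call the result $D'$. Every vertex of a regular tournament is a 2-king. So by \eqref{eq:rowy0}, a copy of $y$ in $D'$ has
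\[
d^--d^{++}=s\,c(y)+q(y)-k(y)>0 .
\]
By \eqref{eq:rowx}, a vertex $x\in X$ has in $D'$
\[
d^--d^{++}=s(|P_x|-|K'_x|)-d^{++}_X(x)\ge s-|X| .
\]

Take a regular tournament on $\{1,\dots,r\}$ and disjoint copies $D'_1,\dots,D'_r$ of $D'$. Whenever $i\to j$, add all arcs from $D'_i$ to $D'_j$, except those whose ends both lie in copies of $X$. The result is an oriented split graph.

Let $v$ be a vertex of $D'_i$. No path of length two leaves $D'_i$ and returns to it. Every in-neighbour of $v$ in another copy $D'_j$ is a second out-neighbour of $v$, through a tournament vertex of a copy $D'_l$ with $i\to l\to j$. So $d^-(v)-d^{++}(v)$ falls only by the number of non-neighbours of $v$ in other copies that it reaches in two steps. This number is $0$ if $v$ is a tournament vertex, and at most $(r-1)|X|$ otherwise. Since $s>r|X|$, the new graph has no Sullivan vertex.

Its tournament has order $rs|Y|\ge r^2$ and spread $s\Delta=O(r)$, where $\Delta$ is the spread of $D[Y]$. Letting $r$ grow completes the proof. \qed

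\end{document}
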